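\documentclass{amsart}

\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\KK}{\mathscr{K}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Density estimates without minimality or nondegeneracy]{Density estimates\\ for a nonlocal phase transition model\\ without minimality or nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$(-\Delta)^s u+W'(u)=0,$$
where $W$ is a double-well potential. For $s\in(0,1/2)$ we prove volume density estimates for all solutions, and even subsolutions, with no minimality, stability or energy bound. Our condition on $W$ is necessary and sufficient in the class of subsolutions, and the result is false for every $s\in[1/2,1)$. For minimizers, we obtain the density estimates for all $s\in(0,1)$ and all continuous double-well potentials, with no assumption on the shape of the wells. Measurable kernels and energies with $p$-growth are allowed.
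\end{abstract}

\maketitle

Fix $n\ge2$, $s\in(0,1)$ and $p\in(1,\infty)$, and set $\sigma:=sp$. Let $K$ be a measurable kernel such that, for some $\lambda\ge1$,
$$\lambda^{-1}|x-y|^{-n-\sigma}\le K(x,y)=K(y,x)\le\lambda|x-y|^{-n-\sigma},$$
and let $W$ satisfy
\begin{equation}\label{W0}
W\in C([-1,1]),\qquad W(\pm1)=0,\qquad W>0\ \mbox{ in }(-1,1).
\end{equation}
For a ball $\Omega\subset\R^n$, with complement $\CC\Omega$, we set
$$\KK(u;\Omega):=\frac1{2p}\iint_{\R^{2n}\setminus(\CC\Omega)^2}|u(x)-u(y)|^pK(x,y)\,dx\,dy$$
and
$$\EE(u;\Omega):=\KK(u;\Omega)+\int_\Omega W(u)\,dx.$$
A function $u:\R^n\to[-1,1]$ of finite energy is a \emph{minimizer} in $\Omega$ if no $v:\R^n\to[-1,1]$ with $v=u$ in $\CC\Omega$ has smaller energy.

When dealing with the Euler--Lagrange equation we also suppose that
\begin{equation}\label{W1}
W\in C^1([-1,1]),\quad W'(\pm1)=0,\quad\mbox{and $K(x,y)$ depends only on $x-y$.}
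\end{equation}
A \emph{test function} in $\Omega$ is a bounded function $w$ which vanishes in $\CC\Omega$ and has $\KK(w;\Omega)<\infty$. With $J(t):=|t|^{p-2}t$, we write
$$\langle Lu,w\rangle:=\frac12\iint_{\R^{2n}}J\big(u(x)-u(y)\big)\big(w(x)-w(y)\big)K(x,y)\,dx\,dy.$$
We call $u:\R^n\to[-1,1]$ a \emph{subsolution} in $\Omega$ if $\KK(u;\Omega)<\infty$ and
$$\langle Lu,w\rangle+\int_\Omega W'(u)\,w\,dx\le0$$
for all test functions $w\ge0$, and a \emph{solution} if equality always holds. For $p=2$ and $K=|x-y|^{-n-2s}$, the operator $L$ is a multiple of $(-\Delta)^s$ and this is the fractional Allen--Cahn equation. Suprema, infima and inequalities between functions are understood up to sets of measure zero.

A density estimate says that a phase which is present near a point fills a fixed fraction of every large ball around that point. In formulas, given $\theta_1,\theta_2\in(-1,1)$, the condition
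\begin{equation}\label{start}
\sup_{B_1}u>\theta_1
\end{equation}
(which holds if $u$ is continuous and $u(0)>\theta_1$) should imply that
\begin{equation}\label{dens}
\big|\{u>\theta_2\}\cap B_R\big|\ge\overline c\,R^n
\end{equation}
for large $R$. Such estimates turn the $L^1$ convergence of rescaled states into uniform convergence of their interfaces.

They were introduced by Caffarelli and C\'ordoba \cite{CC} for minimizers of the local energy. Savin and Valdinoci proved them for minimizers of the fractional Allen--Cahn energy with $W\in C^2$ and $W''(\pm1)>0$; see \cite{SV1} for $s<1/2$ and \cite{SV2} for all $s$. Their theorem has since been extended in two directions.

The first concerns the class of solutions. For the fractional Laplacian with $s<1/2$ and nondegenerate wells, Cabr\'e, Cinti and Serra \cite{CCS} treated stable solutions, and Caselli, Florit-Simon and Serra \cite{CFS} solutions of bounded Morse index. Millot, Sire and Wang \cite{MSW} studied the convergence of critical points under a uniform energy bound. These works rely on an upper bound for the energy and on a monotonicity formula.

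The second concerns the potential. Dipierro, Farina, Giacomin and Valdinoci \cite{DFGV1,DFGV2} treated minimizers for all $s$ and $p$ when, near $-1$, the potential is comparable to a power $(1+t)^m$ and is monotone in a quantitative way. See \cite{DFV,SZ} for degenerate wells in the local case.

Our main result is that, in the range of \cite{SV1}, the equation alone suffices.

\begin{thm}\label{SUB}
Let $sp<1$, assume \eqref{W0} and \eqref{W1}, and let $\theta_2\in(-1,1)$.

{\rm(i)} Suppose that
\begin{equation}\label{cond}
\inf_{t\in(-1,\theta_2]}\frac{W'(t)}{W(t)}>0.
\end{equation}
Then, for any $\theta_1\in(-1,1)$ and $R\ge\overline R$, every subsolution in $B_R$ which satisfies \eqref{start} also satisfies \eqref{dens}. Here $\overline c>0$ depends only on $n$, $s$, $p$, $\lambda$, $W$ and $\theta_2$, while $\overline R$ depends on $\theta_1$ as well.

{\rm(ii)} If \eqref{cond} fails, there exist $\theta_1\in(-1,1)$, radii $R_k\to\infty$ and subsolutions $u_k$ in $B_{R_k}$ which satisfy \eqref{start} and $|\{u_k>\theta_2\}\cap B_{R_k}|=o(R_k^n)$.
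\end{thm}

For the potentials of \cite{SV1}, and for every $W$ that is convex near $-1$, condition \eqref{cond} just says that $\theta_2$ lies below the first critical point of $W$ in $(-1,1)$. Constant solutions show that this cannot be avoided. For $W=(1-t^2)^m$ with $m>1$, or $W=e^{-1/(1-t^2)}$, the condition reads $\theta_2<0$. For solutions, the estimate for the other phase follows by considering $-u$ and $W(-t)$.

Under \eqref{cond}, Theorem \ref{SUB} has two immediate consequences. If $u$ is a subsolution in every ball and $\{u>\theta_2\}$ has lower density zero at infinity, then $u\equiv-1$. Also, if $u_k$ are subsolutions in $B_{R_k}$, with $R_k\to\infty$, and $u_k(R_k\,\cdot)\to-1$ in $L^1(B_1)$, then the convergence is locally uniform in $B_1$.

The range of $s$ in Theorem \ref{SUB} cannot be enlarged, not even to the endpoint:

\begin{thm}\label{FAIL}
Let $p=2$, $K=|x-y|^{-n-2s}$, $W(t)=(1-t^2)^2/4$ and $s\in[1/2,1)$. For all large $R$ there is a solution $u_R$ in $B_R$ such that $\inf_{B_1}u_R\to1$ as $R\to\infty$ and, for any $\theta_2\in(-1,1)$ and $R\ge\overline R(n,s,\theta_2)$,
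$$\big|\{u_R>\theta_2\}\cap B_R\big|\le C(n,s)\begin{cases}R^n/\sqrt{\log R}&\mbox{if }s=1/2,\\ R^{\,n-\frac{2s-1}{2s+1}}&\mbox{if }s>1/2.\end{cases}$$
\end{thm}

For minimizers, on the other hand, no restriction on $s$ or on the wells is needed:

\begin{thm}\label{MIN}
Let $s\in(0,1)$, $p\in(1,\infty)$, and assume only \eqref{W0}. Then, for any $\theta_1,\theta_2\in(-1,1)$ and $R\ge\overline R$, every minimizer in $B_R$ which satisfies \eqref{start} also satisfies \eqref{dens}. Here $\overline c>0$ depends only on $n$, $s$, $p$, $\lambda$ and $W$, while $\overline R$ depends on $\theta_1$ and $\theta_2$ as well.
\end{thm}

Theorem \ref{MIN} contains the main theorem of \cite{SV1}. The potential may vanish to infinite order, be nowhere differentiable, or have local minima accumulating at the wells, and the kernel need not be translation invariant. Unlike \cite{DFGV2}, we do not track the constants as $s\to1$.

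The result closest to Theorem \ref{SUB} is its sharp interface counterpart, due to Kwa\'snicki and Thompson \cite{KT}. They proved volume density estimates for sets with negligible boundary whose nonlocal mean curvature is bounded above in the viscosity sense. We owe to their work the guiding idea that a sparse set has large nonlocal curvature at some point where it is touched from outside. For a diffuse interface, the touching ball must be replaced by a barrier which solves the equation up to an error of the order of the nonlocal curvature of that ball. We obtain the barrier by minimizing an energy with a tilted potential, and we move it by the sliding method (see \cite{BN}). We need no information on its shape or regularity, since the positions already visited provide a large ball on which it is bounded from below.

For $s>1/2$ and $n=3$, the failure of the density estimate can already be seen from the catenoidal solutions of Chan, Liu and Wei \cite{CLW}. The construction for Theorem \ref{FAIL} is elementary and includes $s=1/2$ and $n=2$. We do not claim that its rates are optimal.

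The proof of Theorem \ref{MIN} keeps from \cite{SV1} the scheme of averaging over radii and iterating, but uses no supersolution. Instead, the values of $u$ are folded towards the well, in a way reminiscent of the cut-off lemma of Alikakos and Fusco \cite{AF}.

The three proofs follow. Three auxiliary lemmas are stated where they are needed and proved in the appendix.
\bigskip

\begin{proof}[Proof of Theorem \ref{SUB}]
Replacing $u$ by $(1+u)/2$ and $W(t)$ by $2^{-p}W(2t-1)$, we move the wells to $0$ and $1$, and we transform $\theta_1$ and $\theta_2$ accordingly. We extend $W$ by zero outside $[0,1]$, so that $W\in C^1(\R)$. We write
$$\theta:=\theta_2,\qquad a:=\theta/3,\qquad q:=\max\{1,p-1\},\qquad \phi_z:=\phi(\cdot-z).$$
The first tool is a comparison principle which takes into account the gap between the two functions.

\begin{lemma}\label{COMP}
There is $c_0=c_0(p,\lambda)>0$ with the following property. Let $u:\R^n\to[0,1]$ be a subsolution in a ball $B$. Let $\phi:\R^n\to[0,3]$ satisfy $\phi\ge1$ in $\CC B$, $\KK(\phi;B)<\infty$ and $L\phi\ge-F$ weakly in $B$, with $F$ bounded. Set $w:=(u-\phi)_+$ and
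$$\Gamma(x):=\int_{\{y:\;w(y)\le w(x)/2\}}\frac{\big(w(x)/2+(\phi-u)_+(y)\big)^q}{|x-y|^{n+\sigma}}\,dy.$$
If $c_0\Gamma>F-W'(u)$ a.e. in $\{w>0\}$, then $u\le\phi$.
\end{lemma}

Suppose that $B_r(x)$ contains a ball $B'$ of radius $r/4$ such that $\phi\ge2a$ in $B'$ and $|\{u>a\}\cap B'|\le|B'|/2$. Then $w=0$ and $\phi-u\ge a$ on at least half of $B'$, and so
\begin{equation}\label{gain}
\Gamma(x)\ge c_1r^{-\sigma},\qquad\mbox{where }c_1:=a^q|B_{1/4}|/2.
\end{equation}

The second tool provides the barriers. Since $\sigma<1$, there is $C_0=C_0(n,s,p,\lambda)$ such that
\begin{equation}\label{C0}
\KK(2\chi_{B_\rho};B_\rho)\le C_0\rho^{-\sigma}|B_\rho|\qquad\mbox{for all }\rho>0.
\end{equation}

\begin{lemma}\label{BAR}
Let $\sigma<1$, $\rho>0$, $m\in[-1,1]$, and let $V\in C^1(\R)$ satisfy $V\ge V(1)$ in $[1,\infty)$. Then there is $\phi:\R^n\to[m,1]$, with $\phi=1$ in $\CC B_\rho$ and $\KK(\phi;B_\rho)<\infty$, such that $L\phi\ge-V'(\phi)$ weakly in $B_\rho$ and
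$$\frac1{|B_\rho|}\int_{B_\rho}V(\phi)\,dx\le V(m)+C_0\rho^{-\sigma}.$$
\end{lemma}

With $V(t):=C_0\rho^{-\sigma}t$ and $m:=-1$, this gives a function with nonpositive mean in $B_\rho$. Subtracting its infimum, we obtain $\psi:\R^n\to[0,2]$, depending on $\rho$, with
\begin{equation}\label{psi}
\psi\ge1\ \mbox{ in }\CC B_\rho,\qquad\inf_{B_\rho}\psi=0,\qquad L\psi\ge-C_0\rho^{-\sigma}\ \mbox{ in }B_\rho.
\end{equation}

We also record a consequence of Fubini's theorem. If $\phi$ is measurable and $u\le\phi_z$ for all $z\in B_t$, then
\begin{equation}\label{fub1}
\mbox{for a.e. $x$, we have $\phi\ge u(x)$ a.e. in $B_t(x)$.}
\end{equation}
In particular, if $t>\rho$,
\begin{equation}\label{fub2}
u\le\inf_{B_\rho}\phi\qquad\mbox{in }B_{t-\rho}.
\end{equation}

We now prove (i). By \eqref{cond}, $W\le C_WW'$ in $[0,\theta]$ for some $C_W>0$. Let
$$m(\rho):=\max\big\{t\in[0,\theta]:\ W'(t)\le C_0\rho^{-\sigma}\big\}.$$
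Since $W'>0$ in $(0,\theta]$, we have $m(\rho)\to0$ as $\rho\to\infty$. Moreover,
\begin{equation}\label{Wm}
W(m(\rho))\le C_WC_0\rho^{-\sigma}.
\end{equation}
We fix $\rho_0$ such that $m(\rho)\le a$ for $\rho\ge\rho_0$. In Steps 1--3, $u$ is a subsolution in $B_{11\rho}$.
\medskip

\noindent\emph{Step 1. If $u\le\theta$ in $B_{4\rho}$, then $u\le m(\rho)$ in $B_{2\rho}$.}

For $z\in B_{3\rho}$, we compare $u$ with $m(\rho)+\psi_z$ in $B_\rho(z)$. Where $u$ is the larger function, we have $m(\rho)<u\le\theta$, hence $C_0\rho^{-\sigma}-W'(u)<0$. By Lemma \ref{COMP}, $u\le m(\rho)+\psi_z$. The claim follows from \eqref{psi} and \eqref{fub2}.
\medskip

\noindent\emph{Step 2. Let $\rho=\rho_0$. There is $\delta_1>0$ such that, if $|\{u>a\}\cap B_{11\rho}|\le\delta_1\rho^n$, then $u\le\theta$ in $B_{4\rho}$.}

Choose $r\in(0,\rho)$ with $c_0c_1r^{-\sigma}>C_0\rho^{-\sigma}+\max|W'|$, and define $\delta_1$ by $\delta_1\rho^n=|B_{r/4}|/2$. For $z\in B_{5\rho}$, we compare $u$ with $2a+\psi_z$ in $B_\rho(z)$. Estimate \eqref{gain} holds at each $x\in B_\rho(z)$, with $B':=B_{r/4}(x)$. So Lemma \ref{COMP} gives $u\le2a+\psi_z$, and \eqref{fub2} gives $u\le2a$ in $B_{4\rho}$.
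\medskip

\noindent\emph{Step 3. There is $\delta_2>0$ such that, for every $\rho\ge\rho_0$, if $u\le\theta$ in $B_{4\rho}$ and $|\{u>a\}\cap B_{11\rho}|\le\delta_2\rho^n$, then $u\le\theta$ in $B_{8\rho}$.}

Fix $\zeta\in C^1(\R)$ with $\zeta(t)=-t$ for $t\le2a$ and $\zeta(t)=1$ for $t\ge\theta$. Let $H:=1+\max|\zeta'|$ and $A:=(C_W+2)C_0$. We choose $\eta\in(0,1)$ such that
\begin{equation}\label{eta}
c_0c_1\eta^{-\sigma}>HA,
\end{equation}
and we set $\delta_2:=|B_{\eta/4}|/2$. None of these constants depends on $\rho$.

Let $\phi$ be given by Lemma \ref{BAR} with
$$m:=m(\rho),\qquad V:=W+\mu\zeta,\qquad\mu:=A\rho^{-\sigma}.$$
Since $\zeta(m)\le0$, \eqref{Wm} shows that the mean of $V(\phi)$ in $B_\rho$ is less than $\mu$. As $V\ge\mu$ in $[\theta,1]$, we get
\begin{equation}\label{low}
\inf_{B_\rho}\phi<\theta.
\end{equation}

By Step 1, $u\le\phi_z$ whenever $|z|\le\rho$. Since $1-\phi\in L^1(\R^n)$ and translations are continuous in $L^1$, there is a largest $t\in[\rho,9\rho]$ such that
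\begin{equation}\label{slide}
u\le\phi_z\qquad\mbox{for all }|z|\le t.
\end{equation}
By \eqref{fub2} and \eqref{low}, it is enough to show that $t=9\rho$.

Suppose that $t<9\rho$. Let $r:=\eta\rho$, let $0<\tau\le\min\{r/2,\,9\rho-t\}$ be small, and take any $z$ with $t<|z|\le t+\tau$. We apply Lemma \ref{COMP} to $u$ and $\phi_z$ in $B_\rho(z)$. Thus $w=(u-\phi_z)_+$, and we must check that
\begin{equation}\label{check}
c_0\Gamma>G:=W'(\phi_z)-W'(u)+\mu\zeta'(\phi_z)\qquad\mbox{a.e. in }\{w>0\}.
\end{equation}
Pick $\varepsilon>0$ such that $W'$ oscillates by at most $\mu/2$ on intervals of length $\varepsilon$. For $x\in\{w>0\}$ there are three cases.

Assume first that $w(x)>\varepsilon$. By \eqref{slide}, $w\le|\phi_{z'}-\phi_z|$, where $z':=tz/|z|$. So $\|w\|_{L^1}\to0$ as $\tau\to0$, uniformly in $z$. Given $b>0$, we therefore have $|\{w>\varepsilon/2\}|\le|B_b|/2$ for small $\tau$, and then
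$$\Gamma(x)\ge(\varepsilon/2)^q\,b^{-n-\sigma}|B_b|/2.$$
Since $G\le2\max|W'|+H\mu$, we obtain \eqref{check} by taking $b$, and then $\tau$, small enough, independently of $x$ and $z$.

Assume next that $w(x)\le\varepsilon$ and $u(x)\le2a$. Then $\phi_z(x)<2a$, hence $\zeta'(\phi_z(x))=-1$ and $G(x)\le-\mu/2<0$.

Assume finally that $w(x)\le\varepsilon$ and $u(x)>2a$. Then $G(x)\le H\mu$. By \eqref{slide} and \eqref{fub1}, after discarding a null set of points $x$, we have
$$\phi_z\ge u(x)>2a\qquad\mbox{a.e. in }B_t(x+z).$$
Let $B'$ be the ball of radius $r/4$ centered at $x+(|z|-t+r/4)z/|z|$. It is contained both in $B_t(x+z)$ and in $B_r(x)\subset B_{11\rho}$, and $|\{u>a\}\cap B'|\le\delta_2\rho^n=|B'|/2$. So \eqref{gain} and \eqref{eta} give $c_0\Gamma(x)>HA\rho^{-\sigma}=H\mu$.

This proves \eqref{check}. Hence $u\le\phi_z$ for all $|z|\le t+\tau$, against the maximality of $t$.
\medskip

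\noindent\emph{Step 4. Conclusion of the proof of (i).}

Let $u$ be a subsolution in $B_R$ for which \eqref{dens} fails. By \eqref{C0}, $\chi_{B_R}$ is a test function, and it gives
$$\int_{B_R}W'(u)\,dx\le\int_{B_R}\int_{\CC B_R}K(x,y)\,dy\,dx\le CR^{n-\sigma}.$$
Since $W'\ge0$ in $[0,a]$ and $\min_{[a,\theta]}W'>0$, it follows that
$$|\{u>a\}\cap B_R|\le C|\{u>\theta\}\cap B_R|+CR^{n-\sigma}\le C(\overline c+R^{-\sigma})R^n.$$
If $\overline c$ is small and $R$ is large, the weak $L^1$ bound for the Hardy--Littlewood maximal function provides $x_0\in B_{R/100}$ such that
$$|\{u>a\}\cap B_{11\rho}(x_0)|\le\min\{\delta_1,\delta_2\}\,\rho^n\qquad\mbox{for all }\rho\le R/22.$$
The choice of $\overline c$ does not involve $\theta_1$. In balls centered at $x_0$, we use Step 2 once and then Step 3 with $\rho=\rho_0,2\rho_0,4\rho_0,\dots$ We find that $u\le\theta$ in $B_{4\rho}(x_0)$ for some $\rho\in(R/44,R/22]$. By Step 1,
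$$u\le m(R/44)\qquad\mbox{in }B_{R/30}.$$
For large $R$ this contradicts \eqref{start}, and (i) is proved.
\medskip

\noindent\emph{Step 5. Proof of (ii).}

If $W'(t)\le0$ for some $t\in(0,\theta]$, we take $u_k\equiv t$ and $\theta_1\in(0,t)$. Otherwise $W$ is increasing in $[0,\theta]$, and $W'(t_k)/W(t_k)\to0$ along a sequence $t_k\to0^+$. In this case we take $\theta_1:=\theta$.

Fix $N\ge2$, let $t:=t_k\le\theta/2$, and define $\rho$ by $C_0\rho^{-\sigma}=W(t)/2$. Let $v$ minimize $\EE(\cdot\,;B_\rho)$ among the functions with values in $[t,1]$ which equal $t$ in $\CC B_\rho$; it exists as in the proof of Lemma \ref{BAR}. Comparing with $t+(1-t)\chi_{B_\rho}$ and using \eqref{C0}, we see that the mean of $W(v)$ in $B_\rho$ is at most $W(t)/2$. Since $W\ge W(t)$ in $[t,\theta]$,
\begin{equation}\label{drop}
|B_\rho|/2\le|\{v>\theta\}|\le|B_\rho|.
\end{equation}

We claim that $v$ is a subsolution in $B_{N\rho}$ if $k$ is large. Let $w\ge0$ be a test function in $B_{N\rho}$, and let $w_\varepsilon:=(w-(v-t)/\varepsilon)_+$. For $0<\varepsilon'<\varepsilon$, the function $v-\varepsilon'(w-w_\varepsilon)$ is a competitor for $v$. Therefore
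$$\langle Lv,w\rangle+\int W'(v)w\,dx\le\langle Lv,w_\varepsilon\rangle+\int W'(v)w_\varepsilon\,dx,$$
where
$$\langle Lv,w_\varepsilon\rangle=\iint_{\{v(x)>v(y)\}}\big(v(x)-v(y)\big)^{p-1}\big(w_\varepsilon(x)-w_\varepsilon(y)\big)K(x,y)\,dx\,dy.$$
If $v(x)>v(y)$, then $w_\varepsilon(x)-w_\varepsilon(y)\le|w(x)-w(y)|$, which gives an integrable upper bound for the integrand. Also, $w_\varepsilon\to w\chi_{\{v=t\}}$ as $\varepsilon\to0$. By Fatou's lemma,
$$\langle Lv,w\rangle+\int W'(v)w\,dx\le\int_{\{v=t\}}w(y)\Big[W'(t)-\int(v(x)-t)^{p-1}K(x,y)\,dx\Big]dy.$$
By \eqref{drop}, for $y\in B_{N\rho}$ the inner integral is at least $cN^{-n-\sigma}\rho^{-\sigma}=c'N^{-n-\sigma}W(t)$, with $c,c'>0$ independent of $k$. This exceeds $W'(t)$ for large $k$, and the claim follows.

We move the origin to a density point of $\{v>\theta\}$. We obtain a subsolution in $B_{(N-1)\rho}$ which satisfies \eqref{start} and exceeds $\theta$ on at most a fraction $(N-1)^{-n}$ of this ball. Since $N$ is arbitrary and $\rho\to\infty$ as $k\to\infty$, (ii) follows.
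\end{proof}

\begin{proof}[Proof of Theorem \ref{FAIL}]
Here the wells are $\pm1$, and $W$ is regarded as a polynomial on $\R$. We use the layer solution (see \cite{CS}): there is $g\in C^2(\R)$, with bounded derivatives, such that
$$g'>0,\qquad g(\pm\infty)=\pm1,\qquad 1-g(t)\le C_1t^{-2s}\ \mbox{ for }t>0,$$
and $x\mapsto g(\nu\cdot x)$ solves $Lu+W'(u)=0$ for every unit vector $\nu$. We fix $M$ such that $|g|\ge9/10$ outside $[-M,M]$.

Given a large constant $A$, to be chosen below, and $\rho$ large, we set
$$\gamma:=\frac1\rho\int_1^{\sqrt\rho}t^{-2s}\,dt,\qquad h:=(A/\gamma)^{1/(2s)},\qquad R:=\sqrt{h\rho}.$$
Then $h$ is comparable to $\rho^{1/(2s)}$ if $s>1/2$, and to $\rho/\log\rho$ if $s=1/2$. In both cases $h$, $R/h$ and $\rho/R$ tend to infinity with $\rho$, every large value of $R$ is attained, and
\begin{equation}\label{hR}
h\le CR^{2/(1+2s)}\ \mbox{ if }s>1/2,\qquad h\le CR/\sqrt{\log R}\ \mbox{ if }s=1/2.
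\end{equation}

We build a subsolution in the gap between two balls of radius $\rho$. Let
$$d_\pm(x):=|x\mp(\rho+h)e_n|-\rho,\qquad g_\pm:=g(d_\pm).$$
For $x\in B_{2R}$ and $\nu:=\nabla d_\pm(x)$, the equation for $g$ gives $Lg_\pm+W'(g_\pm)=-G_\pm$, where
$$G_\pm(x):=\int_{\R^n}\frac{g(d_\pm(x+y))-g(d_\pm(x)+\nu\cdot y)}{|y|^{n+2s}}\,dy.$$
The integrand is nonnegative, since $d_\pm$ is convex. Suppose that $|d_\pm(x)|\le M$, and let $y=y'+t\nu$, with $y'\perp\nu$, $|t|\le1$ and $1\le|y'|\le\sqrt\rho$. Then $\ell:=\rho+d_\pm(x)+t\in[\rho/2,2\rho]$, and
$$d_\pm(x+y)-d_\pm(x)-t=\sqrt{\ell^2+|y'|^2}-\ell\in\big[|y'|^2/(5\rho),\,1\big].$$
Since $g'$ has a positive minimum in $[-M-2,M+2]$, integration over these $y$ yields
\begin{equation}\label{curv}
G_\pm(x)\ge c\gamma\qquad\mbox{if }|d_\pm(x)|\le M,
\end{equation}
with $c=c(n,s)>0$.

Let $\kappa:=3C_1h^{-2s}$ and
$$U:=g_++g_--1-\kappa\ \mbox{ in }B_{2R},\qquad U:=-1\ \mbox{ in }\CC B_{2R}.$$
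We claim that $LU+W'(U)\le0$ at each $x\in B_R$. Since $d_++d_-\ge2h$, we may assume by symmetry that $d_-(x)\ge h$. Then, at $x$, we have $U=g_+-e$ with $e\in[\kappa,2\kappa]$, and $-W'(g_-)\le2(1-g_-)\le2\kappa/3$. The truncation outside $B_{2R}$ changes $LU(x)$ by at most $CR^{-2s}$, which is less than $\kappa/3$ for large $\rho$. Hence, at $x$,
$$LU+W'(U)\le W'(g_+-e)-W'(g_+)+\kappa-G_+.$$
If $|d_+(x)|>M$, then $W''\ge1$ in $[g_+-e,g_+]$, and the right hand side is at most $\kappa-e\le0$. If $|d_+(x)|\le M$, then by \eqref{curv} it is at most $C\kappa-c\gamma=(3CC_1/A-c)\gamma$. This is negative for a large $A=A(n,s)$, and the claim is proved.

In $B_{2R}$ we have $d_\pm\le h\mp x_n+4R^2/\rho=5h\mp x_n$. So, in the whole of $\R^n$, both $U$ and the constant $-1$ lie below the two solutions $g(5h\mp x_n)$.

We conclude by monotone iteration. All these functions take values in $[-4,1]$, where $\Phi(t):=50t-W'(t)$ is increasing. Let $u_0:=\max\{U,-1\}$, and let $u_{k+1}$ be the weak solution of
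$$(L+50)u_{k+1}=\Phi(u_k)\ \mbox{ in }B_R,\qquad u_{k+1}=u_0\ \mbox{ in }\CC B_R.$$
We use the maximum principle for $L+50$ to compare $u_{k+1}$ with $U$, with $-1$, with $g(5h\mp x_n)$ and, when $k\ge1$, with $u_k$. By induction,
$$u_0\le u_k\le u_{k+1}\le g(5h-|x_n|).$$
Thus $\Phi(u_k)$ converges in $L^2(B_R)$, and $u_k$ converges in the energy norm to a solution $u_R$ in $B_R$, with $u_0\le u_R\le g(5h-|x_n|)$.

The lower bound shows that $\inf_{B_1}u_R\to1$. The upper bound shows that $\{u_R>\theta_2\}\subseteq\{|x_n|<5h-g^{-1}(\theta_2)\}$. The result now follows from \eqref{hR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MIN}]
We again move the wells to $0$ and $1$. We first select a level to the right of which $W$ grows at least linearly. Take $0<a_1\le\min\{1/8,\theta_1/2\}$ such that
$$\max_{[0,a_1]}W\le\frac12\min_{[1/4,3/4]}W,\qquad\mbox{and let}\qquad\kappa:=\min_{[a_1,3/4]}W>0.$$
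Let $a$ be a minimum point of $W(t)-\kappa t$ in $[0,3/4]$. This function vanishes at $0$ and is positive in $[a_1,3/4]$. Hence $0\le a<a_1$, and $W(t)\ge W(a)+\kappa(t-a)$ in $[a,3/4]$. For $t\in[0,1]$ we define
$$T(t):=\min\{t,\,a,\,(1/2-t)_+\},\qquad S(t):=t-T(t).$$
The map $T$ is $1$-Lipschitz, and $(t-a)_+\le S(t)\le1$. Also, $T(t)=\min\{t,a\}$ for $t\le1/4$, and $T(t)=0$ for $t\ge1/2$. Looking separately at $[0,1/4]$, $[1/4,3/4]$ and $(3/4,1]$, we find that
\begin{equation}\label{fold}
W(t)-W(T(t))\ge\frac\kappa2\,S(t)\,\chi_{[0,3/4]}(t)\qquad\mbox{for all }t\in[0,1].
\end{equation}
For the time being, constants may depend on $a$ and $\kappa$. We set
$$M(r):=\int_{B_r}S(u)\,dx,\qquad\Lambda(\rho):=\int_1^{2\rho}t^{-\sigma}\,dt,\qquad\beta:=\min\{\sigma,1/2\}.$$
For $\rho\ge1$, $\Lambda(\rho)$ is comparable to $\rho^{1-\sigma}$, to $\log(2\rho)$ or to $1$, according as $\sigma<1$, $\sigma=1$ or $\sigma>1$. Recalling that $\sigma<p$, we thus have, for $1\le\ell\le\rho$,
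\begin{equation}\label{Lam}
\int_{\R^n}\frac{\min\{|h|^p,|h|,\rho\}}{|h|^{n+\sigma}}\,dh\le C\Lambda(\rho)\qquad\mbox{and}\qquad\frac{\Lambda(\rho)}{\Lambda(\ell)}\le C\Big(\frac\rho\ell\Big)^{1-\beta}.
\end{equation}

\noindent\emph{Step 1. The competitors.}

Let $1\le\rho\le R/3$. For $r\in[\rho,2\rho]$ we define
$$v_r(x):=\max\Big\{T(u(x)),\,\min\{u(x),\,|x|-r\}\Big\}.$$
Then $T(u)\le v_r\le u$, with $v_r=T(u)$ in $B_r$ and $v_r=u$ in $\CC B_{r+1}$. Outside the set
$$Z_r:=\{x:\ T(u(x))<|x|-r<u(x)\}\subseteq B_{3\rho}\setminus B_r,$$
the value of $v_r$ is either $u$ or $T(u)$, so that $W(v_r)\le W(u)$ there. Let
$$E_r:=\{u>3/4\}\cap B_r,\qquad F:=\{u\le1/4\},\qquad I(r):=\int_{B_r\setminus E_r}S(u)\,dx$$
and
$$e_r(x,y):=\big(|v_r(x)-v_r(y)|^p-|u(x)-u(y)|^p\big)_+.$$
If $x\in E_r$ and $y\in F$, then $|v_r(x)-v_r(y)|\le1/4$, while $|u(x)-u(y)|\ge1/2$. So the minimality of $u$ and \eqref{fold} give
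\begin{equation}\label{mini}
I(r)+\iint_{E_r\times F}\frac{dx\,dy}{|x-y|^{n+\sigma}}\le C|Z_r|+C\iint_{\R^{2n}}\frac{e_r(x,y)}{|x-y|^{n+\sigma}}\,dx\,dy.
\end{equation}

\noindent\emph{Step 2. Averaging in $r$.}

By Fubini's theorem, $\int_\rho^{2\rho}|Z_r|\,dr\le M(3\rho)$. Next, fix $x$ and $y$, and let $d:=|x-y|$ and $m:=\min\{S(u(x)),S(u(y))\}$. We claim that
\begin{equation}\label{pair}
\int_\rho^{2\rho}e_r(x,y)\,dr\le5p\,m\,\min\{d^p,d,\rho\}.
\end{equation}
Say that $m=S(u(y))$. By the definition of $v_r$,
$$|v_r(x)-v_r(y)|\le\max\{|u(x)-u(y)|,\,d\}.$$
So we may suppose that $|u(x)-u(y)|<d$, and then $|v_r(x)-v_r(y)|\le\min\{d,1\}$.

We can write $v_r(x)=Q(u(x))$, where $Q$ is a convex combination of $T$ and the identity. The map $Q$ is $1$-Lipschitz, and both $Q(u(y))$ and $v_r(y)$ lie in $[T(u(y)),u(y)]$, which has length $m$. Hence $|v_r(x)-v_r(y)|\le|u(x)-u(y)|+m$, and so
$$e_r(x,y)\le p\,\min\{d,1\}^{p-1}\min\{d,m\}.$$

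Moreover, $v_r(y)=u(y)$ when $r\le|y|-u(y)$, and $v_r(y)=T(u(y))$ when $r\ge|y|-T(u(y))$. The corresponding thresholds for $x$ differ from these by at most $2d$. Therefore $e_r(x,y)=0$ for $r$ outside an interval of length $m+4d$. Since $\min\{d,m\}(m+4d)\le5md$ and $[\rho,2\rho]$ has length $\rho$, we obtain \eqref{pair}.

Now $e_r(x,y)=0$ unless $x$ or $y$ lies in $B_{3\rho}$. By \eqref{pair} and \eqref{Lam}, the integral over $[\rho,2\rho]$ of the right hand side of \eqref{mini} is at most $C\Lambda(\rho)M(3\rho)$.
\medskip

\noindent\emph{Step 3. A growth inequality.}

In place of the Sobolev inequality, we use the following estimate, which is valid for every $\sigma>0$.

\begin{lemma}\label{ISO}
Let $\ell\ge1$, and let $E\subset\R^n$ be measurable with $|E|\le2\ell^n$. Then
$$P(E):=\int_E\int_{\CC E\setminus B_1(x)}\frac{dy\,dx}{|x-y|^{n+\sigma}}\ge c(n,\sigma)\,\frac{\Lambda(\ell)}\ell\,|E|.$$
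\end{lemma}

The complement of $E_r$ is covered by $F$, by $D_r:=\{1/4<u\le3/4\}\cap B_r$ and by $\CC B_r$. The contribution of $F$ to $P(E_r)$ is controlled by \eqref{mini}. That of $D_r$ is at most $C|D_r|\le8CI(r)$.

As for $\CC B_r$, the radii $r\in[\rho,2\rho]$ with $|x|<r\le|y|$ form an interval of length at most $\min\{|x-y|,\rho\}$, and $|E_{2\rho}|\le2M(3\rho)$. So, by \eqref{Lam}, the integral in $r$ of this last contribution is at most $C\Lambda(\rho)M(3\rho)$. Altogether,
$$\int_\rho^{2\rho}\big(I(r)+P(E_r)\big)\,dr\le C\Lambda(\rho)M(3\rho).$$
We apply Lemma \ref{ISO} with $\ell:=\max\{1,M(3\rho)^{1/n}\}$. Since $\Lambda(\ell)/\ell\le2$ and $M(\rho)\le I(r)+|E_r|$, we get
$$\rho\,\frac{\Lambda(\ell)}\ell\,M(\rho)\le C\Lambda(\rho)M(3\rho).$$
By \eqref{Lam}, $M(\rho)\le C(\ell/\rho)^\beta M(3\rho)$ whenever $\ell\le\rho$. Hence there are $\delta>0$ and $\rho_0\ge1$ such that, for $\rho_0\le\rho\le R/3$,
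$$M(3\rho)\le\delta(3\rho)^n\qquad\mbox{implies}\qquad M(\rho)\le3^{-n-1}M(3\rho).$$
We iterate this along the radii $3^{-k}R$. If $M(R)\le\delta R^n$, we obtain $M(r)\le\delta(3r)^{n+1}/R$ for all $r\in[\rho_0,R]$. Consequently, for any $r_0,\mu>0$,
\begin{equation}\label{grow}
M(r_0)\ge\mu\qquad\mbox{implies}\qquad M(R)\ge\delta R^n,
\end{equation}
provided that $R$ is large in terms of $r_0$ and $\mu$. We stress that $\delta$ is independent of $r_0$ and $\mu$.
\medskip

\noindent\emph{Step 4. Conclusion.}

Let $\psi(x):=\min\{1,(|x|-R+1)_+\}$, and note that
$$\int_{\R^n}|\psi(x+h)-\psi(x)|^p\,dx\le CR^{n-1}\min\{|h|^p,|h|,R\}.$$
The competitor $v:=\min\{u,\psi\}$ vanishes in $B_{R-1}$ and satisfies $\KK(v;B_R)\le\KK(u;B_R)+\KK(\psi;B_R)$. By minimality and \eqref{Lam},
$$\int_{B_R}W(u)\,dx\le\KK(\psi;B_R)+CR^{n-1}\le CR^{n-\beta}.$$
For any $\theta\in(0,1)$, \eqref{fold} and the positivity of $W$ give $S\le C_\theta W$ in $[0,\theta]$. Therefore
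\begin{equation}\label{last}
|\{u>\theta\}\cap B_R|\ge M(R)-CC_\theta R^{n-\beta}.
\end{equation}

We now use the H\"older estimate of Cozzi \cite[Theorem 6.4 and Proposition 7.5]{Co}: a minimizer in a large ball with $|u|\le1$ satisfies $\|u\|_{C^\alpha(B_2)}\le C$, where $\alpha$ and $C$ depend only on $n$, $s$, $p$, $\lambda$ and $\sup|W|$. (If $W$ is extended by zero, truncation shows that $u$ also minimizes among real valued competitors.) Since $a\le\theta_1/2$, this and \eqref{start} give $M(2)\ge\mu$ for some $\mu=\mu(\theta_1)>0$. By \eqref{grow} and \eqref{last}, estimate \eqref{dens} holds for every $\theta_2$ and large $R$, with $\overline c=\delta/2$.

It remains to remove the dependence of $\overline c$ on $\theta_1$, which enters through $a$ and $\kappa$. Since $u$ is also a minimizer in smaller balls, what we have proved gives $r_0=r_0(\theta_1)$ such that $|\{u>1/2\}\cap B_{r_0}|\ge1$ if $R\ge r_0$. We repeat the argument with $a_1$, $a$ and $\kappa$ chosen as for $\theta_1=1/2$. The new function $M$ satisfies $M(r_0)\ge1/2$, and the new $\delta$ depends only on $n$, $s$, $p$, $\lambda$ and $W$. A second application of \eqref{grow} and \eqref{last} completes the proof.
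\end{proof}

\section*{Appendix -- Proofs of the auxiliary lemmas}

The three lemmas used above are elementary, and we prove them here in order.

\begin{proof}[Proof of Lemma \ref{COMP}]
Let $f:=u-\phi$. The function $w=f_+$ is a test function in $B$, so
\begin{equation}\label{up}
\langle Lu,w\rangle-\langle L\phi,w\rangle\le\int_B\big(F-W'(u)\big)w\,dx.
\end{equation}
The left hand side is one half of the integral over $\R^{2n}$ of
$$\Big[J\big(u(x)-u(y)\big)-J\big(\phi(x)-\phi(y)\big)\Big]\big(w(x)-w(y)\big)K(x,y).$$
The square bracket has the sign of $f(x)-f(y)$, so this expression is nonnegative. Furthermore,
$$J(t')-J(t)\ge c(p)\,(t'-t)^q\qquad\mbox{for }-3\le t\le t'\le3.$$
This is standard for $p\ge2$, and it follows from $J'\ge(p-1)3^{p-2}$ for $p<2$. If $w(x)>0$ and $w(y)\le w(x)/2$, then
$$w(x)-w(y)\ge\frac{w(x)}2\qquad\mbox{and}\qquad f(x)-f(y)\ge\frac{w(x)}2+(\phi-u)_+(y).$$
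Keeping only these pairs, we bound the left hand side of \eqref{up} from below by $c_0\int_{\{w>0\}}\Gamma w\,dx$. Under our assumption, this forces $|\{w>0\}|=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{BAR}]
We minimize
$$\mathscr F(\phi):=\KK(\phi;B_\rho)+\int_{B_\rho}V(\phi)\,dx$$
among the functions with values in $[m,1]$ which equal $1$ in $\CC B_\rho$. By \eqref{C0}, the competitor $1-(1-m)\chi_{B_\rho}$ shows that the infimum is at most $(V(m)+C_0\rho^{-\sigma})|B_\rho|$. The infimum is attained, by the compact embedding of $W^{s,p}(B_\rho)$ in $L^p(B_\rho)$ and Fatou's lemma. Since $\KK\ge0$, the minimizer $\phi$ satisfies the required integral bound.

Let $w\ge0$ be a test function and $\varepsilon>0$. Truncation at the level $1$ increases neither term of $\mathscr F$, hence
$$\mathscr F(\phi)\le\mathscr F(\min\{\phi+\varepsilon w,1\})\le\mathscr F(\phi+\varepsilon w).$$
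Differentiating at $\varepsilon=0$, we get $\langle L\phi,w\rangle+\int V'(\phi)w\,dx\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ISO}]
Let $\omega(h):=|\{x\in E:\ x+h\notin E\}|$. Then
$$P(E)=\int_{\CC B_1}\frac{\omega(h)}{|h|^{n+\sigma}}\,dh,\qquad\omega(2h)\le2\omega(h),\qquad\int_{\R^n}\big(|E|-\omega(h)\big)\,dh=|E|^2.$$
Let $\omega_j$ be the mean of $\omega$ in $A_j:=B_{2^{j+1}}\setminus B_{2^j}$. Let $N$ be the least integer with $2^N\ge\ell$ and $|A_N|\ge4\ell^n$, so that $N\ge0$ and $2^N\le C(n)\ell$. The third property gives $\omega_N\ge|E|/2$. The second one then gives $\omega_j\ge2^{j-N}|E|/2$ for $j\le N$. Therefore
$$P(E)\ge c\sum_{j=0}^N2^{-j\sigma}\omega_j\ge\frac{c'|E|}\ell\sum_{j=0}^N2^{j(1-\sigma)}\ge\frac{c'|E|}\ell\int_1^{2^{N+1}}t^{-\sigma}\,dt,$$
and the last integral is at least $\Lambda(\ell)$.
\end{proof}

\end{document}
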